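\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{{\rm E}}
\newcommand{\herm}{{\sf H}}
\newcommand{\trans}{{\sf T}}
\newcommand{\A}{{\bf A}}\newcommand{\B}{{\bf B}}\newcommand{\C}{{\bf C}}
\newcommand{\D}{{\bf D}}\newcommand{\E}{{\bf E}}\newcommand{\G}{{\bf G}}
\renewcommand{\H}{{\bf H}}\newcommand{\I}{{\bf I}}\newcommand{\J}{{\bf J}}
\newcommand{\M}{{\bf M}}\renewcommand{\O}{{\bf O}}\renewcommand{\P}{{\bf P}}
\newcommand{\Q}{{\bf Q}}\newcommand{\R}{{\bf R}}\renewcommand{\S}{{\bf S}}
\newcommand{\T}{{\bf T}}\newcommand{\U}{{\bf U}}\newcommand{\V}{{\bf V}}
\newcommand{\W}{{\bf W}}\newcommand{\X}{{\bf X}}\newcommand{\Y}{{\bf Y}}
\newcommand{\Z}{{\bf Z}}\newcommand{\z}{{\bf z}}\newcommand{\one}{{\bf 1}}
\newcommand{\cA}{\mathcal A}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
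\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Dimension-Free Error Bounds for the Deterministic Equivalent of Correlated MIMO Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article bounds the error of the deterministic equivalent of Couillet, Debbah and Silverstein for a multiple access channel with $K$ users, $N$ receive antennas and Kronecker correlation. For complex Gaussian fading, the mean eigenvalue distribution is within $17K/N$ of its equivalent in Kolmogorov distance, and the total ergodic mutual information is within $3K$ nats of its equivalent. Both bounds hold for all dimensions, all correlation matrices and all signal-to-noise ratios, and their order is optimal. The empirical eigenvalue distribution is almost surely within $O((K+\sqrt K\log N)/N)$. For non-Gaussian fading of finite variance, the original convergence theorem is shown to hold in Kolmogorov distance with no condition on the correlation matrices. The ergodic rate region is thereby determined up to a constant gap per user.
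\end{abstract}

\begin{IEEEkeywords}
Deterministic equivalent, random matrix theory, Kolmogorov distance, ergodic capacity, MIMO, MAC.
\end{IEEEkeywords}

\section{Introduction}
The ergodic rates of a multiple input multiple output multiple access channel (MIMO-MAC) are expectations of random log-determinants. When the antennas are correlated, these are hard to evaluate and harder to optimise, so system design commonly relies on deterministic equivalents. Such formulas are justified by limit theorems for large arrays, but they are used for small arrays, strong correlation and high signal-to-noise ratio (SNR). This raises the question of how wrong they can be in the worst case.

For Kronecker channels, Couillet, Debbah and Silverstein \cite{CDS} proved that the empirical eigenvalue distribution and its equivalent merge weakly. They assume a fixed number of users, proportional dimensions, tight spectra for the correlation matrices and, unless the fading is Gaussian, diagonal transmit correlation. For the mutual information they add a growth condition on the large eigenvalues. Wen {\it et al.} \cite{WEN} allowed non-diagonal transmit correlation and line-of-sight components with non-Gaussian fading, in the same asymptotic regime. For Gaussian fading, bounded spectral norms and fixed SNR, the error per antenna is $O(1/N^2)$; see Hachem {\it et al.} \cite{HAC}, Dupuy and Loubaton \cite{DUP} and Zhang {\it et al.} \cite{ZHA}. Non-asymptotic resolvent estimates were obtained by Bandeira {\it et al.} \cite{BBH} for general Gaussian matrices and by Deitmar \cite{DEI} for mixtures of separable covariances. These depend on the size of the covariance and on the distance to the real axis.

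Rates in Kolmogorov distance are known in more restricted settings. G\"otze and Tikhomirov \cite{GT} obtained the optimal rate $O(1/N)$ for the mean distribution without correlation. Slower polynomial rates were given by Chouard \cite{CHO} for bounded covariances and by Banna and Mai \cite{BM} for Gaussian block matrices. The rigidity estimates of Knowles and Yin \cite{KY} reach the scale $N^{-1+\varepsilon}$ under regularity conditions on the limiting density. The exact order $\log N/N$ for the empirical distribution is known for unitary invariant ensembles \cite{CFLW} and for Wigner matrices \cite{BLZ}.

In this article, we show that for Gaussian fading the equivalent of \cite{CDS} needs no hypothesis at all: each user contributes an error of at most a constant number of eigenvalues and a constant number of nats. To our knowledge, such uniform bounds are new even for one user.

Section \ref{sec:summary} describes the model and the method. Section \ref{sec:maths} states the theorems and discusses their optimality, Section \ref{sec:capa} applies them to the rate region, and Section \ref{sec:conclusion} concludes. The proofs are in the appendices.

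{\it Notation:} $(\cdot)^\herm$ is the Hermitian transpose and $\Im\A=(\A-\A^\herm)/2i$. For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ the Frobenius norm. For differences of distribution functions, $\|\cdot\|$ is the supremum norm. $\CC^+$ is the open upper half-plane and $\RR^+=[0,\infty)$. A {\it standard} matrix has independent circularly symmetric complex Gaussian entries of mean zero and variance one. Logarithms are natural, and $C$ denotes absolute constants.

\section{Scope and Summary of Main Results}
\label{sec:summary}
\subsection{General model}
User $k$ has $n_k$ antennas and channel $\H_k=\R_k^{1/2}\X_k\T_k^{1/2}$. The $\X_k\in\CC^{N\times n_k}$ are independent, with i.i.d. entries of variance $1/n_k$. We call the fading {\it Gaussian} if each $\sqrt{n_k}\X_k$ is standard. We study
\[
\B_N=\S+\sum_{k=1}^K\R_k^{1/2}\X_k\T_k\X_k^\herm\R_k^{1/2},
\]
where $\S,\R_k,\T_k$ are arbitrary Hermitian nonnegative definite matrices. Users with $\R_k=0$ or $\T_k=0$ contribute nothing and are discarded. Put $n=\sum_kn_k$ and $c_k=N/n_k$. Let $F_N$ be the eigenvalue distribution function of $\B_N$, let $m_N(z)=\frac1N\tr(\B_N-z\I)^{-1}$, and let $\cV_N(x)=\frac1N\log\det(\I+\B_N/x)$ for $x>0$.

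The equivalent is defined, for $z\in\CC\setminus\RR^+$, by the system
\begin{equation}\label{eq:fp}
e_k=\frac1N\tr\R_k\Big(\S+\sum_lt_l\R_l-z\I\Big)^{-1},\qquad
t_k=\frac1{n_k}\tr\T_k(\I+c_ke_k\T_k)^{-1}.
\end{equation}
From \cite[Theorem 1]{CDS} we use only the following facts, which hold for each fixed choice of the matrices. The system has a unique solution with $e_k>0$ when $z<0$, and with $\Im e_k$ of the sign of $\Im z$ otherwise. The function $m_N^\circ(z)=\frac1N\tr(\S+\sum_lt_l\R_l-z\I)^{-1}$ is the Stieltjes transform of a distribution function $F_N^\circ$ on $\RR^+$. With $e_k,t_k$ taken at $z=-x$, we put
\begin{equation}\label{eq:V}
\cV_N^\circ(x)=\frac1N\log\det\Big(\I+\frac1x\Big[\S+\sum_kt_k\R_k\Big]\Big)+\frac1N\sum_k\log\det(\I+c_ke_k\T_k)-\sum_kt_ke_k.
\end{equation}
For $\S=0$ this is the formula of \cite[Theorem 2]{CDS}.

\subsection{Main results and method}
Theorem \ref{th:1} compares $F_N$ with $F_N^\circ$, Theorem \ref{th:2} compares $\cV_N$ with $\cV_N^\circ$, and Theorem \ref{th:3} treats non-Gaussian fading. They all rest on two steps.
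\begin{itemize}
\item We consider the equivalent of a channel of which one part has been revealed. It almost solves the heat equation in the revealed part. The inverse of the linearised fixed-point system, which can be arbitrarily large, is never estimated on its own. An algebraic identity bounds the whole defect by $K/2$ in suitable units (Lemma \ref{le:defect}).
\item A maximum principle, with a bounded penalty that selects the regularisation of each user, turns this local bound into a global one without any logarithmic loss (Proposition \ref{prop:comp}).
\end{itemize}

Several ideas are borrowed. Models that are partly Gaussian and partly free appear in \cite{BBH,WLZ}, and the underlying flow is the method of characteristics, as in \cite{HL}. Arguing at a contact point is standard for viscosity solutions, which Mourrat \cite{MOU} applied to free energies. The lower bound in Theorem \ref{th:2} uses interpolations in the style of Guerra \cite{GUE}, an averaging device of Barvinok \cite{BAR}, and the stable polynomial method of Anari and Oveis Gharan \cite{AOG}. Theorem \ref{th:3} uses a Lindeberg comparison, as does \cite{WEN}.

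\section{Mathematical Results}
\label{sec:maths}
\subsection{Main results}
\begin{theorem}\label{th:1}
Let the fading be Gaussian. For all $K,N,n_1,\ldots,n_K\ge1$ and all $\S,\R_k,\T_k\ge0$,
\[
\|\EE F_N-F_N^\circ\|\le\frac{17K}N.
\]
Moreover, for all $t>0$,
\[
\Pr\Big(\|F_N-F_N^\circ\|>\frac{17K+1+t}N\Big)\le2N\exp\Big(-\frac{t^2}{CK\log2N}\Big).
\]
\end{theorem}
\begin{IEEEproof}See Appendix \ref{ap:1}.\end{IEEEproof}

By the Borel--Cantelli lemma, $\|F_N-F_N^\circ\|=O((K+\sqrt K\log N)/N)$ almost surely along any sequence of models. This tends to zero whenever $K=o(N)$. Integration by parts also gives
\[
|m_N(z)-m_N^\circ(z)|\le\frac{\pi\|F_N-F_N^\circ\|}{{\rm dist}(z,\RR^+)},\qquad
|\EE m_N(z)-m_N^\circ(z)|\le\frac{17\pi K}{N\,{\rm dist}(z,\RR^+)}.
\]

\begin{theorem}\label{th:2}
In the setting of Theorem \ref{th:1}, for all $x>0$,
\[
-\frac{2K}N\le\EE\cV_N(x)-\cV_N^\circ(x)\le\frac{3K}N,\qquad
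\EE|\cV_N(x)-\EE\cV_N(x)|^4\le\frac{CK^2}{N^2}.
\]
In particular, for fixed $K$, $\cV_N(x)-\cV_N^\circ(x)\to0$ almost surely along any sequence of models with $N\to\infty$.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{ap:2}.\end{IEEEproof}

Theorem \ref{th:2} does not follow from Theorem \ref{th:1}, because integrating the Kolmogorov bound loses the logarithm of the SNR.

\begin{theorem}\label{th:3}
Let $K$ be fixed and $n=O(N)$. Suppose that the entries of $\sqrt{n_k}\X_k$ follow a real or complex law of variance one that does not depend on $N$. Then, for arbitrary sequences $\S,\R_k,\T_k\ge0$, we have $\|F_N-F_N^\circ\|\to0$ almost surely.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{ap:3}.\end{IEEEproof}

Theorem \ref{th:3} contains the convergence statements of \cite[Theorem 1]{CDS}. It removes the tightness hypothesis, the diagonal form of $\T_k$ and the upper bound on $c_k$, and it replaces weak convergence by uniform convergence.

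\subsection{Optimality of the bounds}
\begin{proposition}\label{prop:opt}
For every $K\le N$ there is a Gaussian model for which
\[
\|\EE F_N-F_N^\circ\|\ge e^{-4}\frac KN\qquad\text{and}\qquad\lim_{x\to0}\big(\EE\cV_N(x)-\cV_N^\circ(x)\big)>0.42\,\frac KN.
\]
\end{proposition}
\begin{IEEEproof}
Take $\S=0$, $n_k=1$, $\T_k=1$, and let $\R_k$ be the projection on the $k$-th coordinate. Both distributions have mass $1-K/N$ at zero. The remaining mass follows the exponential law for $\EE F_N$ and, by \eqref{eq:fp}, the Mar\v cenko--Pastur law on $[0,4]$ for $F_N^\circ$. These two laws differ by $e^{-4}$ at the point $4$. Their logarithmic means are $-0.577\ldots$ and $-1$.
\end{IEEEproof}

Thus the order $K/N$ is optimal in both theorems, and $K=o(N)$ is the whole range in which convergence holds for all correlation matrices. In particular, the $O(1/N^2)$ estimates of \cite{HAC,DUP,ZHA}, which are sharper than ours in their own regime, cannot hold uniformly.

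The term $\log N$ in the almost sure bound is also needed. Take $K=1$, $\S=0$ and identity correlations, and let $n_1\to\infty$. After an affine change of variable, $\B_N$ tends to the Gaussian unitary ensemble and $F_N^\circ$ to the semicircle law. For these the distance is of exact order $\log N/N$ \cite{CFLW}.

\section{Rate Region of the MIMO-MAC}
\label{sec:capa}
Consider Gaussian fading, noise variance $x$, and input covariances $\P=(\P_1,\ldots,\P_K)$ with $\frac1{n_k}\tr\P_k\le P_k$. For a set $\cS$ of users, let
\[
I_\cS(\P)=\EE\log\det\Big(\I+\frac1x\sum_{k\in\cS}\H_k\P_k\H_k^\herm\Big).
\]
Let $I_\cS^\circ(\P)$ be the corresponding value of $N\cV_N^\circ(x)$, with $\S=0$ and with $\T_k^{1/2}\P_k\T_k^{1/2}$ in place of $\T_k$. The ergodic rate region $\mathcal C$, in nats and not normalised by $N$, is the union over $\P$ of the sets
\[
\Big\{(R_k)\ge0:\ \sum_{k\in\cS}R_k\le I_\cS(\P)\text{ for all }\cS\Big\}.
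\]
Define $\mathcal C^\circ$ in the same way from $I_\cS^\circ$.

\begin{corollary}
If $(R_k)\in\mathcal C^\circ$, then $((R_k-2)^+)\in\mathcal C$. If $(R_k)\in\mathcal C$, then $((R_k-3)^+)\in\mathcal C^\circ$. Any maximiser $\P^\circ$ of $I_\cS^\circ$ satisfies $I_\cS(\P^\circ)\ge\max_\P I_\cS(\P)-5|\cS|$.
\end{corollary}
\begin{IEEEproof}
Theorem \ref{th:2} gives $-2|\cS|\le I_\cS-I_\cS^\circ\le3|\cS|$ for every $\P$, which proves the last claim. Both $I_\cS$ and $I_\cS^\circ$ increase with $\cS$. For $I_\cS^\circ$ this is because the derivative of \eqref{eq:V} along $\T_k\mapsto s\T_k$ is $t_ke_k/s\ge0$. The two inclusions follow by applying the bound to the users of $\cS$ whose reduced rate is positive.
\end{IEEEproof}

The maximiser $\P^\circ$ is the water-filling precoder of \cite{CDS}. Its asymptotic optimality was established there under conditions on the spectra of $\P^\circ$ and of the true optimiser. These conditions are now unnecessary.

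\section{Conclusion}
\label{sec:conclusion}
For Gaussian Kronecker channels, the deterministic equivalent is accurate to a constant per user, whatever the dimensions, the correlations and the SNR. Two questions remain open. We have not found the best constants, and in particular we do not know whether $\EE\cV_N\ge\cV_N^\circ$ always holds. For non-Gaussian fading we prove uniform convergence, but not the rate $K/N$.

\appendices
\section{Proof of Theorem \ref{th:1}}
\label{ap:1}
We first study a more general model, and return to $\B_N$ in the last subsection.

\subsection{A Hermitian model and its equivalent}
Fix $\A\in\CC^{d\times d}$ with $\Im\A<0$, and nonzero matrices $\U_k\in\CC^{d\times N}$ and $\U_{-k}\in\CC^{d\times n_k}$. The indices $\alpha,\beta$ range over $\pm1,\ldots,\pm K$. For $\Z=(\Z_1,\ldots,\Z_K)$ with $\Z_k\in\CC^{N\times n_k}$, and $\omega\in\CC^{2K}$ with $\Im\omega_\alpha\ge0$, put
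\[
\M(\Z,\omega)=\A+\sum_k\big(\U_k\Z_k\U_{-k}^\herm+\U_{-k}\Z_k^\herm\U_k^\herm\big)-\sum_\alpha\omega_\alpha\U_\alpha\U_\alpha^\herm.
\]
Let $\G=\M^{-1}$, $g_\alpha=\tr\U_\alpha^\herm\G\U_\alpha$ and $L(\Z,\omega)=\tr\log\M$, with the principal logarithm. Since $\Im\M\le\Im\A<0$, the matrix $\G$ is bounded uniformly in $(\Z,\omega)$, and $\Im g_\alpha>0$.

Write $\partial_{kij},\bar\partial_{kij}$ for the Wirtinger derivatives in $(\Z_k)_{ij}$, and $\partial_k,\bar\partial_k$ for the corresponding gradients in $\Z_k$. Put $\Delta_k=\sum_{i,j}\partial_{kij}\bar\partial_{kij}$. Then
\begin{equation}\label{eq:der}
\partial_{\omega_\alpha}L=-g_\alpha,\quad
\partial_{kij}L=(\U_{-k}^\herm\G\U_k)_{ji},\quad
\bar\partial_{kij}L=(\U_k^\herm\G\U_{-k})_{ij},\quad
\Delta_kL=-g_kg_{-k}.
\end{equation}
Let $\W=(\W_k)$ be independent standard matrices, and write $\sqrt s\W=(\sqrt{s_k}\W_k)$. The function $\EE h(\Z+\sqrt s\W)$ solves the heat equations $\partial_{s_k}=\Delta_k$.

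For $s\in[0,1]^K$ and $\z\in\CC^{2K}$ with $\Im z_\alpha\ge0$, Lemma \ref{le:known}(a) shows that
\begin{equation}\label{eq:omega}
\omega_\alpha=z_\alpha+s_{|\alpha|}\,g_{-\alpha}(\Z,\omega)
\end{equation}
has a unique solution with all $\Im\omega_\alpha\ge0$. At this solution we define
\[
L^\circ(\Z,s,\z)=L(\Z,\omega)+\sum_ks_kg_kg_{-k}.
\]
Note that $L^\circ(\Z,0,\z)=L(\Z,\z)$. Our aim is to compare $L(\W,0)$ with $L^\circ(0,\one,0)$.

\subsection{The defect in the heat equation}
Let $\eta_\alpha=\Im\omega_\alpha$ and $w_k=\eta_k\eta_{-k}$. Let $\cA$ be a set of users such that $\eta_{\pm k}>0$ for $k\in\cA$. In this subsection the indices satisfy $|\alpha|,|\beta|\in\cA$, or take an additional value $0$. For this value we put $\eta_0=1$ and
\[
\U_0=\Big(-\Im\A+\sum_{|\gamma|\notin\cA}\eta_\gamma\U_\gamma\U_\gamma^\herm\Big)^{1/2}>0.
\]
Let $\Y$ be the block matrix with blocks $\Y_{\alpha\beta}=\sqrt{\eta_\alpha\eta_\beta}\,\U_\alpha^\herm\G\U_\beta$. For $\alpha\ne0$, let $\nu_\alpha=\eta_\alpha\Im g_\alpha$. For $\xi\in\CC^{2|\cA|}$, extended by $\xi_0=0$, put
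\[
\Xi=\diag(\xi_\alpha\I),\qquad\Xi'=\diag(\xi_{-\alpha}\I),\qquad\E=\Y\Xi-\Xi'\Y^\herm.
\]
Finally, let $\Phi_+$ and $\Phi_-$ be the matrices with rows $(k,i,j)$, $k\in\cA$, columns $\alpha\ne0$, and entries $\sqrt{w_k}\eta_\alpha\bar\partial_{kij}g_\alpha$ and $\sqrt{w_k}\eta_\alpha\partial_{kij}g_\alpha$ respectively. These derivatives are taken at fixed $\omega$.

\begin{lemma}\label{le:alg}
We have $\|\Y\|\le1$, $\nu_k\le N$ for $k\in\cA$, and $\nu_\alpha=\sum_\beta\|\Y_{\alpha\beta}\|_F^2=\sum_\beta\|\Y_{\beta\alpha}\|_F^2$. Moreover,
\begin{equation}\label{eq:E}
\|\E\|_F^2=\sum_{\alpha\ne0}\nu_\alpha\big(|\xi_\alpha|^2+|\xi_{-\alpha}|^2\big)-2\Re\sum_{\alpha,\beta}\bar\xi_{-\alpha}\xi_\beta\tr\Y_{\alpha\beta}\Y_{\beta\alpha}
\end{equation}
is positive for $\xi\ne0$, and
\begin{equation}\label{eq:Phi}
\|\Phi_+\xi\|^2+\|\Phi_-\xi\|^2\le\tfrac14\|\E\|_F^2.
\end{equation}
\end{lemma}
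\begin{IEEEproof}
Since $\sum_\alpha\eta_\alpha\U_\alpha\U_\alpha^\herm=-\Im\M$, the resolvent identity gives $\Y\Y^\herm=\Y^\herm\Y=\Im\Y$. Hence $\O=\I+2i\Y$ is unitary. The first assertions follow, because $\nu_\alpha=\tr\Im\Y_{\alpha\alpha}$ and $\Y_{kk}$ has size $N$. Expanding the square gives \eqref{eq:E}. Positivity holds because $\E_{0\alpha}=\xi_\alpha\Y_{0\alpha}$ and $\Y_{0\alpha}\ne0$.

Using $2i\Y^\herm\Y=\Y-\Y^\herm$, we obtain the identity
\[
\E\O=2i\,\Y\Xi\Y+\Y\Xi-\Xi'\Y.
\]
The $(\alpha,-\alpha)$ blocks of $\Y\Xi-\Xi'\Y$ vanish. Up to sign, the coordinates of $\Phi_+\xi$ and $\Phi_-\xi$ are the entries of the blocks $(\Y\Xi\Y)_{k,-k}$ and $(\Y\Xi\Y)_{-k,k}$. Since $\|\E\O\|_F=\|\E\|_F$, this proves \eqref{eq:Phi}.
\end{IEEEproof}

\begin{lemma}\label{le:defect}
The solution of \eqref{eq:omega} and the function $L^\circ$ are smooth in $(\Z,s,\z,\A)$ and holomorphic in $(\z,\A)$. They satisfy $\partial_{z_\alpha}L^\circ=-g_\alpha$ and $\partial_{s_k}L^\circ=-g_kg_{-k}$. With $\cA=\{k:s_k>0\}$,
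\begin{gather}
\sum_{k\in\cA}w_k\big|(\Delta_k-\partial_{s_k})L^\circ\big|\le\frac{|\cA|}2,\label{eq:defect}\\
\max\big(\|\partial_kL^\circ\|^2,\|\bar\partial_kL^\circ\|^2\big)\le\min\Big(\frac1{s_k},\frac N{w_k}\Big),\qquad k\in\cA.\label{eq:grad}
\end{gather}
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:omega}, $\eta_{\pm k}>0$ and $\nu_{\pm k}\le w_k/s_k$ for $k\in\cA$. Let $\J$ be the permutation matrix of $\alpha\mapsto-\alpha$. Define the complex symmetric matrix $\C$, of size $2|\cA|$, by
\[
C_{\alpha\beta}=\frac{w_{|\alpha|}}{s_{|\alpha|}}J_{\alpha\beta}-\tr\Y_{\alpha\beta}\Y_{\beta\alpha},
\]
and let $\Q$ be the Hermitian part of $\J\C$. By \eqref{eq:E}, $\xi^\herm\Q\xi\ge\frac12\|\E\|_F^2$. Lemma \ref{le:alg} therefore gives
\begin{equation}\label{eq:Q}
\Q>0,\qquad\Phi_+^\herm\Phi_++\Phi_-^\herm\Phi_-\le\tfrac12\Q.
\end{equation}
In particular $\C$ is invertible. Up to invertible diagonal factors and $\J$, it is the Jacobian of \eqref{eq:omega} in the coordinates $|\alpha|\in\cA$. The other coordinates are simply $\omega_\alpha=z_\alpha$. The implicit function theorem gives the regularity.

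The function $L^\circ$ is a critical value of $p\mapsto L\big(\Z,(z_\alpha+s_{|\alpha|}p_{-\alpha})_\alpha\big)+\sum_ks_kp_kp_{-k}$, attained at $p=g$. This gives the derivatives in $\z$ and $s$, and shows that $L^\circ$ and $L$ have the same first derivatives in $\Z$. Then \eqref{eq:grad} follows from \eqref{eq:der}, because $\|\Y_{k,-k}\|_F^2$ and $\|\Y_{-k,k}\|_F^2$ are at most $\nu_k$.

Differentiating $\partial_{kij}L^\circ=\partial_{kij}L$ once more and using \eqref{eq:der}, we find
\[
(\Delta_k-\partial_{s_k})L^\circ=-\sum_{i,j,\alpha}(\partial_{kij}g_\alpha)\,\bar\partial_{kij}\omega_\alpha.
\]
Differentiating \eqref{eq:omega} gives $\sum_\beta C_{\alpha\beta}\,\eta_\beta^{-1}\bar\partial_{kij}\omega_\beta=\eta_\alpha\bar\partial_{kij}g_\alpha$. Hence $-w_k(\Delta_k-\partial_{s_k})L^\circ$ is the sum of the diagonal entries of $\Phi_-\C^{-1}\Phi_+^\trans$ that belong to user $k$. The left side of \eqref{eq:defect} is thus at most the trace norm of this matrix.

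As $\Q$ is the Hermitian part of $\J\C$, we can write $\C^{-1}=\Q^{-1/2}\D\Q^{-1/2}\J$ with $\|\D\|\le1$. As $\C$ is symmetric, $\J\Q\J=\bar\Q$, so that $\|\Q^{-1/2}\J\Phi_+^\trans\|_F=\|\Phi_+\Q^{-1/2}\|_F$. By \eqref{eq:Q}, the trace norm is at most
\[
\|\Phi_-\Q^{-1/2}\|_F\,\|\Phi_+\Q^{-1/2}\|_F\le\tfrac12\tr\Q^{-1}\big(\Phi_+^\herm\Phi_++\Phi_-^\herm\Phi_-\big)\le\frac{|\cA|}2.
\]
\end{IEEEproof}

\subsection{A maximum principle}
For $a\in\{1,i,-i\}$ and a function $\ell$ on the closed upper half-plane, define
\[
\cT_a\ell=\Re\big[a_1\ell(i)+a_2\ell(2i)\big],\qquad
(a_1,a_2)=\begin{cases}(1,0),&a=1,\\(2a-3,\,3-a),&a=\pm i.\end{cases}
\]
In all cases $a_1+a_2=a$. Lemma \ref{le:maj} shows that $\cT_a\ell$ majorises $\Re[a\ell(0)]$ for the functions that we consider. Put $b=1$ if $a=1$, and $b=17$ otherwise, so that $|a_1|+4|a_2|\le b$.

\begin{proposition}\label{prop:comp}
For $a\in\{1,i,-i\}$ and $\theta>0$,
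\[
\frac1\theta\log\EE\exp\Big(\theta\,\Re\big[a\big(L(\W,0)-L^\circ(0,\one,0)\big)\big]\Big)\le K\,(3b+C\theta\log2N).
\]
In particular, $\EE\,\Re[a(L(\W,0)-L^\circ(0,\one,0))]\le3bK$.
\end{proposition}
\begin{IEEEproof}
{\it Step 1: the test function.} For $\epsilon\in[0,\infty)^{2K}$, let
\[
\Psi(\Z,s,\epsilon)=\cT_a\big[\lambda\mapsto L^\circ(\Z,s,\lambda\epsilon)\big],\qquad f(\Z)=\Re[aL(\Z,0)].
\]
By Lemma \ref{le:maj}, $\Psi(\Z,0,\epsilon)\ge f(\Z)$. Below, $g_\alpha$, $\eta_\alpha$ and $w_k$ are evaluated at $\z=i\epsilon$, and $\mu_\alpha=\epsilon_\alpha\Im g_\alpha$. If $s_k,\epsilon_k,\epsilon_{-k}$ are positive, we put
\[
\sigma_k=\frac{s_k}{\epsilon_k\epsilon_{-k}},\qquad v_k=\frac{w_k}{\epsilon_k\epsilon_{-k}}=(1+\sigma_k\mu_k)(1+\sigma_k\mu_{-k}),
\]
where the last equality is \eqref{eq:omega}.

Let $h(\lambda)$ be the value of $\epsilon_\alpha g_\alpha$ at $\z=\lambda\epsilon$. For $a=1$ we have $\epsilon_\alpha\partial_{\epsilon_\alpha}\Psi=\mu_\alpha$. For $a=\pm i$ we have
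\[
\epsilon_\alpha\partial_{\epsilon_\alpha}\Psi=\pm2\Re[h(i)-h(2i)]+6\Im h(2i)-3\mu_\alpha,
\]
which is at most $11\mu_\alpha$ by Lemma \ref{le:known}(b). In all cases,
\begin{equation}\label{eq:eps}
\epsilon_\alpha\partial_{\epsilon_\alpha}\Psi\le b\mu_\alpha.
\end{equation}
Lemma \ref{le:known}(b) also shows that the value of $w_k$ at $\z=2i\epsilon$ is at least $w_k/4$. Suppose that $\epsilon_{\pm k}>0$ for $k\in\cA=\{k:s_k>0\}$, and put $C_0=4(|a_1|+|a_2|)^2$. Lemma \ref{le:defect} then gives
\begin{equation}\label{eq:Psi}
\sum_{k\in\cA}w_k\big|(\Delta_k-\partial_{s_k})\Psi\big|\le\frac b2|\cA|,\qquad
w_k\|\partial_k\Psi\|^2\le C_0\min\Big(\frac{v_k}{\sigma_k},N\Big).
\end{equation}

{\it Step 2: the penalty.} Define $\rho$ on $[0,\infty]$ by $\rho(0)=0$ and
\[
\rho'(\sigma)=b(1+\sigma)^{-4/3}+\theta C_0\min\big\{N,\ \sigma^{-1},\ 2N(1+\sigma)^{-4/3}\big\}.
\]
Splitting the integral at $1/N$ and $N^3$ gives $\rho(\infty)\le3b+\theta C_0(7+4\log N)$. We set $\sigma_k=0$ if $s_k=0$, and $\sigma_k=\infty$ if $s_k>0=\epsilon_k\epsilon_{-k}$. Then $\rho(\sigma_k)$ is lower semicontinuous in $(s,\epsilon)$.

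The function $u(\Z,s)=\theta^{-1}\log\EE\exp(\theta f(\Z+\sqrt s\W))$ solves $\partial_{s_k}u=\Delta_ku+\theta\|\partial_ku\|^2$. For $\Lambda$ large and $\gamma$ small, both fixed below, consider
\[
\mathcal G(\Z,s,\epsilon)=u-\Psi-\sum_k\rho(\sigma_k)-\gamma\sqrt{1+\|\Z\|_F^2},\qquad s\in[0,1]^K,\quad\epsilon\in[0,\Lambda]^{2K}.
\]
Because $\G$ is bounded, $f$ is Lipschitz, and $\Psi$ is Lipschitz in $(s,\epsilon)$ uniformly in $\Z$. Hence $u-\Psi$ is bounded and $\mathcal G$ attains its maximum.

We shall show that $s=0$ at a maximum. It follows that $\mathcal G\le0$ everywhere. Evaluating at $(0,\one,0)$ and letting $\gamma\to0$ gives $u(0,\one)\le\Re[aL^\circ(0,\one,0)]+K\rho(\infty)$, which is the claim. Suppose then that $\cA=\{k:s_k>0\}$ is nonempty at a maximum.

{\it Step 3: optimality in $\epsilon$.} Let $k\in\cA$. We first show that $\epsilon_{\pm k}>0$. Otherwise, replace each of $\epsilon_k,\epsilon_{-k}$ by its maximum with a small $t$. This changes $\Psi$ by $O(t)$. It lowers the penalty by at least $3b(1+s_k/t^2)^{-1/3}$, which is of order $t^{2/3}$, a contradiction.

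Next we claim that
\begin{equation}\label{eq:916}
(1+\sigma_k)^{-4/3}v_k\ge\frac9{16}.
\end{equation}
If $\alpha=\pm k$ and $\epsilon_\alpha<\Lambda$, then $\epsilon_\alpha\partial_{\epsilon_\alpha}\Psi=\sigma_k\rho'(\sigma_k)$. By \eqref{eq:eps},
\begin{equation}\label{eq:mu}
\mu_\alpha\ge\sigma_k(1+\sigma_k)^{-4/3}.
\end{equation}
If this applies to both signs, put $y=\sigma_k/(1+\sigma_k)$. The left side of \eqref{eq:916} is then at least
\[
\big((1-y)^{2/3}+y^2\big)^2\ge(1-y+y^2)^2\ge9/16.
\]
If $\epsilon_{-\alpha}=\Lambda>\epsilon_\alpha$, then $\sigma_k\mu_\alpha\le\sup|g_\alpha|/\Lambda$, and \eqref{eq:mu} forces $\sigma_k\le1/2$ once $\Lambda$ is large. If both parameters equal $\Lambda$, then $\sigma_k\le\Lambda^{-2}\le1/2$. In these two cases \eqref{eq:916} follows from $v_k\ge1$ and $(3/2)^{-4/3}>9/16$. This fixes $\Lambda$, independently of $\gamma$.

From \eqref{eq:916} and $v_k\ge1$, considering each term of the minimum in $\rho'$, we obtain
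\begin{equation}\label{eq:gain}
\rho'(\sigma_k)v_k\ge\frac9{16}b+\theta C_0\min\Big(\frac{v_k}{\sigma_k},N\Big).
\end{equation}

{\it Step 4: optimality in $(\Z,s)$.} For $k\in\cA$ we have $\partial_{s_k}\mathcal G\ge0$, $\Delta_k\mathcal G\le0$ and $\partial_ku=\partial_k\Psi+O(\gamma)$. The quantities $w_k$ and $\partial_k\Psi$ are bounded on the domain. Therefore
\[
0\le\sum_{k\in\cA}w_k(\partial_{s_k}-\Delta_k)\mathcal G
=\sum_{k\in\cA}\Big[\theta w_k\|\partial_k\Psi\|^2+w_k(\Delta_k-\partial_{s_k})\Psi-\rho'(\sigma_k)v_k\Big]+O(\gamma).
\]
By \eqref{eq:Psi} and \eqref{eq:gain}, the right side is at most $-b|\cA|/16+O(\gamma)$. This is a contradiction for small $\gamma$.

The last assertion of the proposition follows from Jensen's inequality on letting $\theta\to0$.
\end{IEEEproof}

\subsection{Return to $\B_N$}
For $\zeta\in\CC^+$, put $z=\zeta^2$, $d=N+n$ and
\[
\A=\diag(\S/\zeta-\zeta\I_N,\,-\zeta\I_n),
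\]
so that $\Im\A<0$. Let $\U_k$ contain $\R_k^{1/2}$ in its first $N$ rows, and let $\U_{-k}$ contain $(\T_k/n_k)^{1/2}$ in the $k$-th group of the last $n$ rows. All other entries are zero. With $\W_k=\sqrt{n_k}\X_k$ and $\H=[\H_1,\ldots,\H_K]$,
\[
\M(\W,0)=\begin{pmatrix}(\S-z\I)/\zeta&\H\\\H^\herm&-\zeta\I\end{pmatrix}.
\]
The Schur complement is $(\B_N-z\I)/\zeta$. By continuity in $\W$, we get $L(\W,0)=\tr\log(\B_N-z\I)+c(\zeta)$, where $c$ is deterministic and holomorphic.

For $\zeta=i\sqrt x$, equations \eqref{eq:fp} say that $\omega_k=-t_k/\zeta$ and $\omega_{-k}=\zeta Ne_k$ solve \eqref{eq:omega} at $(\Z,s,\z)=(0,\one,0)$. These numbers lie on the positive imaginary axis. Substituting them gives
\[
L^\circ(0,\one,0)=N\cV_N^\circ(x)+N\log x+c(\zeta).
\]
The expression \eqref{eq:V} is stationary in $(e_k,t_k)$, so its derivative in $x$ is $m_N^\circ(-x)-1/x$. It vanishes as $x\to\infty$. By Tonelli's theorem, $\cV_N^\circ(x)=\int\log(1+\lambda/x)\,dF_N^\circ(\lambda)$. Analytic continuation in $\zeta$ now yields, for every $z\in\CC\setminus\RR^+$ and every value of $\W$,
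\begin{equation}\label{eq:link}
L(\W,0)-L^\circ(0,\one,0)=N\int\log(\lambda-z)\,d(F_N-F_N^\circ)(\lambda).
\end{equation}

Apply Proposition \ref{prop:comp} with $a=\pm i$ and $z=y+iv$, and let $v\downarrow0$. The function $-\pi^{-1}\Im\log(\lambda-z)$ converges boundedly to $1_{\lambda<y}+\frac121_{\lambda=y}$. Taking one-sided limits in $y$ and using $51/\pi<17$, we obtain
\[
\log\EE e^{\pm\theta D}\le17K\theta+CK\theta^2\log2N,\qquad\theta>0,
\]
both for $D=N(F_N-F_N^\circ)(y)$ and for $D=N(F_N-F_N^\circ)(y^-)$. Letting $\theta\to0$ gives the first claim of Theorem \ref{th:1}. Chernoff's bound gives $\Pr(\pm D>17K+t)\le\exp(-t^2/(CK\log2N))$.

Let $y_j=\inf\{y:F_N^\circ(y)\ge j/N\}$ for $1\le j<N$. By monotonicity,
\begin{equation}\label{eq:quant}
\|F_N-F_N^\circ\|\le\frac1N+\max_j\max\big\{0,\ (F_N-F_N^\circ)(y_j^-),\ (F_N^\circ-F_N)(y_j)\big\}.
\end{equation}
A union bound completes the proof.

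\section{Proof of Theorem \ref{th:2}}
\label{ap:2}
Take $\zeta=i\sqrt x$ in the last subsection. The real part of \eqref{eq:link} is $N(\cV_N(x)-\cV_N^\circ(x))$, so the upper bound is Proposition \ref{prop:comp} with $a=1$. The lower bound needs another argument, since the logarithm has no smooth minorant.

\subsection{The determinant as a polynomial}
Let ${\bf u}_{ki}$ and ${\bf v}_{kj}$ be the columns of $\U_k$ and $\U_{-k}$, and put
\[
p(\Z;y,y')=\det\Big(i\M(\Z,0)+\sum_{k,i}y_{ki}{\bf u}_{ki}{\bf u}_{ki}^\herm+\sum_{k,j}y'_{kj}{\bf v}_{kj}{\bf v}_{kj}^\herm\Big).
\]
This polynomial is affine in each $y_{ki}$ and each $y'_{kj}$. For $y,y'\ge0$, the matrix has the form $\left(\begin{smallmatrix}\D_1&i\H\\i\H^\herm&\D_2\end{smallmatrix}\right)$ with $\D_1,\D_2>0$. By Schur complements, this form is preserved by inversion. Its compressions by block diagonal matrices have nonnegative determinants. Expanding in principal minors, we conclude that $p$ has nonnegative coefficients in $(y,y')$. The form of the inverse also shows that $g_\alpha(\Z,i\epsilon)$ is purely imaginary.

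We write $p(\Z,\epsilon)$ when $y_{ki}=\epsilon_k$ and $y'_{kj}=\epsilon_{-k}$, so that $\log p(\Z,\epsilon)=\Re L(\Z,i\epsilon)$. For $q\in(0,\infty)^K$, define
\[
\phi(\Z,q)=\min_{r\in\RR^K}\log p(\Z,\epsilon),\qquad\epsilon_{\pm k}=\sqrt{q_k}\,e^{\pm r_k}.
\]
The minimum exists because each $\epsilon_\alpha$ has a positive coefficient in $p$. We use Lemma \ref{le:alg} with $\omega=i\epsilon$ and all users in $\cA$, so that $w_k=q_k$. For a real direction $\dot r$, put $\xi_{\pm k}=\pm\dot r_k$. The first derivative of $\log p$ in this direction is $\sum_\alpha\xi_\alpha\nu_\alpha$. By \eqref{eq:E}, the second derivative is
\[
\sum_\alpha\nu_\alpha\xi_\alpha^2+\Re\sum_{\alpha,\beta}\xi_\alpha\xi_\beta\tr\Y_{\alpha\beta}\Y_{\beta\alpha}=\tfrac12\|\E\|_F^2.
\]
The Hessian $\mathcal H$ in $r$ is therefore positive definite. Hence the minimiser is unique, $\phi$ is smooth, and at the minimiser
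\[
\nu_k=\nu_{-k}=q_k\partial_{q_k}\phi.
\]

\begin{lemma}\label{le:phi}
At the minimiser, $\sum_kq_k\Delta_k\phi\ge\sum_k\nu_k^2-K/4$.
\end{lemma}
\begin{IEEEproof}
Let ${\bf h}_{kij}=\partial_{kij}\nabla_r\log p$. Implicit differentiation and \eqref{eq:der} give
\[
q_k\Delta_k\phi=\nu_k^2-q_k\sum_{i,j}{\bf h}_{kij}^\herm\mathcal H^{-1}{\bf h}_{kij}.
\]
The function $\dot r^\trans\nabla_r\log p=-i\sum_\alpha\xi_\alpha\epsilon_\alpha g_\alpha$ is real for all $\Z$. Thus $\|\Phi_+\xi\|=\|\Phi_-\xi\|$, and by \eqref{eq:Phi},
\[
\sum_{k,i,j}q_k|\dot r^\trans{\bf h}_{kij}|^2=\|\Phi_-\xi\|^2\le\tfrac18\|\E\|_F^2=\tfrac14\dot r^\trans\mathcal H\dot r.
\]
Summing over a real basis that is orthonormal for $\mathcal H$ proves the lemma.
\end{IEEEproof}

\subsection{A coarse lower bound}
\begin{lemma}\label{le:coarse}
For all $\Z$, $s\in(0,1]^K$ and $q\in(0,\infty)^K$,
\[
\EE\log p(\Z+\sqrt s\W,0)\ge\phi(\Z,q)-2\sum_k\frac{q_k}{s_k}-K\log2.
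\]
\end{lemma}
\begin{IEEEproof}
It suffices to prove the two inequalities
\begin{align}
\EE\log p(\Z+\sqrt s\W,0)&\ge\log\EE p(\Z+\sqrt{s/2}\,\W,0)-K\log2,\label{eq:c1}\\
\log\EE p(\Z+\sqrt s\W,0)&\ge\phi(\Z,q)-\sum_kq_k/s_k,\label{eq:c2}
\end{align}
and to apply the second with $s/2$ in place of $s$.

{\it Proof of \eqref{eq:c1}.} By the Schur and Cauchy--Binet formulas, $p(\Z+\sqrt s\W,0)$ is, as a function of one matrix $\W_k$, a sum of terms $|P(\W_k)|^2$ with $P$ as in Lemma \ref{le:gin}. The inequality of that lemma passes to positive mixtures $Q=\int|P|^2\,d\mu(P)$. Indeed, Jensen's inequality gives $\int\exp\EE\log(|P|^2/Q)\,d\mu\le1$, that is,
\[
\exp\EE\log Q\ge\int\exp\EE\log|P|^2\,d\mu.
\]
Averaging $p$ over the matrices of other users produces such a mixture. We may therefore move the expectations over $\W_1,\ldots,\W_K$ inside the logarithm one at a time. Each move halves $s_k$ and costs $\log2$.

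{\it Proof of \eqref{eq:c2}.} We follow the method of \cite{AOG}. Give each entry $(k,i,j)$ two variables $y_{kij},y'_{kij}$. Let $\hat p$ be $p$ with $y_{ki}=\sum_jy_{kij}$ and $y'_{kj}=\sum_iy'_{kij}$. Changing one entry of $\Z$ is a perturbation of rank two. Expanding the determinant shows that averaging over this entry applies the operator $1+s_k\partial_{y_{kij}}\partial_{y'_{kij}}$. Hence
\[
\EE p(\Z+\sqrt s\W,0)=\prod_{k,i,j}\big(1+s_k\partial_{y_{kij}}\partial_{y'_{kij}}\big)\hat p\,\Big|_{y=y'=0}.
\]
Up to sign, $\hat p(y,-y')$ is the determinant of a Hermitian matrix plus a linear combination of nonnegative definite matrices with the variables as coefficients. It is therefore real stable. By Lemma \ref{le:known}(c), this property persists when we apply one of the operators and set its two variables to zero. The coefficients also remain nonnegative.

At any stage, fix all the remaining variables but one pair at nonnegative values. We obtain $p_{00}+p_{10}y+p_{01}y'+p_{11}yy'$, with nonnegative coefficients and, by Lemma \ref{le:known}(c), with $p_{10}p_{01}\le p_{00}p_{11}$. For $\kappa\ge0$, its infimum over $y,y'\ge0$ with $yy'=\kappa$ is
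\[
p_{00}+2\sqrt{\kappa p_{10}p_{01}}+\kappa p_{11}\le\big(\sqrt{p_{00}}+\sqrt{\kappa p_{11}}\big)^2\le e^{\kappa/s_k}(p_{00}+s_kp_{11}).
\]
By induction, for any numbers $\kappa_{kij}\ge0$,
\begin{equation}\label{eq:cap}
\log\EE p(\Z+\sqrt s\W,0)\ge\inf\big\{\log\hat p:\ y_{kij}y'_{kij}=\kappa_{kij}\big\}-\sum_{k,i,j}\frac{\kappa_{kij}}{s_k}.
\end{equation}

Let $\epsilon$ be the minimiser that defines $\phi(\Z,q)$. At this point, write the derivatives of $\log p$ in $\log y_{ki}$ and $\log y'_{kj}$ as $\nu_k\pi_{ki}$ and $\nu_k\pi'_{kj}$. Since $\nu_k=\nu_{-k}$, both $\pi_k$ and $\pi'_k$ are probability vectors. Choose $\kappa_{kij}=q_k\pi_{ki}\pi'_{kj}$, so that $\sum_{i,j}\kappa_{kij}=q_k$. As $\log p$ is convex in the logarithms of its variables,
\[
\log\hat p\ge\phi(\Z,q)+\sum_k\nu_k\Big[\sum_i\pi_{ki}\log\frac{y_{ki}}{\epsilon_k}+\sum_j\pi'_{kj}\log\frac{y'_{kj}}{\epsilon_{-k}}\Big],
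\]
where terms of zero weight are omitted. Concavity of the logarithm gives $\log y_{ki}\ge\sum_j\pi'_{kj}\log(y_{kij}/\pi'_{kj})$, and likewise for $y'_{kj}$. The bracket is thus at least
\[
\sum_{i,j}\pi_{ki}\pi'_{kj}\log\frac{y_{kij}y'_{kij}}{q_k\pi_{ki}\pi'_{kj}}=0.
\]
Together with \eqref{eq:cap}, this proves \eqref{eq:c2}.
\end{IEEEproof}

\subsection{End of the proof}
Let $i\epsilon^0$ be the solution of \eqref{eq:omega} at $(0,\one,0)$, and put $q_k^0=\epsilon_k^0\epsilon_{-k}^0$. At this point $\nu_k=\nu_{-k}=q_k^0$. Hence $\epsilon^0$ is the minimiser that defines $\phi(0,q^0)$, and
\[
\Re L^\circ(0,\one,0)=\phi(0,q^0)-\sum_kq_k^0.
\]
For $\tau\in[0,2]$, set
\[
s_k=\frac1{1+q_k^0\tau},\qquad q_k=q_k^0s_k^2,\qquad D_k=\frac{q_k}{s_k},\qquad
\Theta(\tau)=\EE\phi(\sqrt{1-s}\,\W,q)-\sum_kD_k.
\]
Then $\dot s_k=-q_k$, $\dot q_k=-2D_kq_k$ and $\dot D_k=-D_k^2$. Along this path, $\partial_k\phi$, $\partial_{q_k}\phi$ and $\Delta_k\phi$ are bounded in $\Z$, so It\^o's formula applies. With Lemma \ref{le:phi}, it gives
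\[
\dot\Theta\ge\EE\sum_k\big(\nu_k^2-2D_k\nu_k+D_k^2\big)-\frac K4\ge-\frac K4.
\]
At $\tau=2$ we have $D_k\le1/2$. Write $\W=\sqrt{1-s}\,\W'+\sqrt s\,\W''$, with $\W',\W''$ independent and standard. Applying Lemma \ref{le:coarse} conditionally on $\W'$, we get
\[
\EE\,\Re L(\W,0)\ge\Theta(2)-\frac K2-K\log2\ge\Re L^\circ(0,\one,0)-(1+\log2)K.
\]
This is the lower bound.

It remains to bound the fluctuations. As a function of one row of one $\W_k$, the determinant $p(\W,0)$ is a positive polynomial $Q$ of degree at most two, again by Cauchy--Binet. Markov's inequality and Lemma \ref{le:known}(d) give $\EE|\log(Q/\EE Q)|^4\le C$. Exposing the $KN$ rows one at a time thus writes $N(\cV_N-\EE\cV_N)$ as a sum of $KN$ martingale differences with fourth moments at most $C$. Burkholder's inequality bounds its fourth moment by $C(KN)^2$. The almost sure statement follows from the Borel--Cantelli lemma.

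\section{Proof of Theorem \ref{th:3}}
\label{ap:3}
\subsection{Truncation and centring}
Replace by zero the entries of $\sqrt{n_k}\X_k$ whose modulus exceeds $\sqrt N$, and then subtract the mean. Call the result $\tilde\W_k$, and let $\tilde F_N$ be the corresponding eigenvalue distribution.

Since the variance is finite and $n=O(N)$, the expected number of replaced entries is $o(N)$. By Chernoff's bound, their number is $o(N)$ almost surely. Centring has rank one for each user. The rank inequality of Lemma \ref{le:known}(e) gives $\|F_N-\tilde F_N\|\to0$ almost surely. The entries of $\tilde\W_k$ are centred, with variance $1-o(1)$ and third absolute moment $o(\sqrt N)$.

Changing one row of one $\tilde\W_k$ changes $\tilde F_N$ by at most $2/N$. McDiarmid's inequality gives
\[
\Pr\big(|\tilde F_N(y)-\EE\tilde F_N(y)|>t\big)\le2e^{-Nt^2/2K},
\]
and the same holds for left limits. In view of \eqref{eq:quant}, it suffices to prove that $\|\EE\tilde F_N-F_N^\circ\|\to0$.

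\subsection{Choice of scale}
Fix $\gamma>0$, and take $\A$ as in \eqref{eq:link} for some $z\in\CC^+$. Let $\epsilon$ minimise
\[
\Re L^\circ(0,\one,i\epsilon)-\gamma N\sum_\alpha\log\epsilon_\alpha
\]
over $(0,\Lambda]^{2K}$. The minimum exists because the first term is bounded there. We have $\mu_\alpha=\epsilon_\alpha\Im g_\alpha\le\gamma N$, with equality if $\epsilon_\alpha<\Lambda$. We claim that, for $\Lambda$ large,
\begin{equation}\label{eq:scale}
\epsilon_k\epsilon_{-k}\ge\gamma^2N\qquad\text{for all }k.
\end{equation}
If both factors are smaller than $\Lambda$, this follows from
\[
(\gamma N)^2=\epsilon_k\epsilon_{-k}\,\Im g_k\,\Im g_{-k}\le\epsilon_k\epsilon_{-k}\,\nu_k\le\epsilon_k\epsilon_{-k}N.
\]
Otherwise one factor equals $\Lambda$, and the other is at least $\min(\Lambda,\gamma N/\sup|g_\alpha|)$.

\subsection{Comparison with the Gaussian case}
Let $h(\Z)=L(\Z,\lambda\epsilon)$ with $\lambda\in\{i,2i\}$. Lemma \ref{le:alg} gives $\|\U_\alpha^\herm\G\U_\beta\|\le(\epsilon_\alpha\epsilon_\beta)^{-1/2}$. A derivative of $h$ of order $m\le3$ in one entry of $\Z_k$ is a sum of products of $m$ entries of such matrices. In each product, the indices $k$ and $-k$ occur $m$ times each. By \eqref{eq:scale}, the derivative is at most $C(\gamma^2N)^{-m/2}$. In addition,
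\[
\sum_{i,j}|\partial_{kij}^2h|=\|\U_{-k}^\herm\G\U_k\|_F^2\le\gamma^{-2},
\]
and the same bound holds for $\bar\partial_{kij}^2h$.

Differentiate $\EE h(\sqrt t\,\tilde\W+\sqrt{1-t}\,\W)$ in $t$, and expand to second order in each entry. There are three contributions:
\begin{itemize}
\item the variance mismatch gives $o(1)\,Nn(\gamma^2N)^{-1}$;
\item the terms $\partial_{kij}^2h$ and $\bar\partial_{kij}^2h$ give $O(K\gamma^{-2})$;
\item the remainder gives $o(\sqrt N)\,Nn(\gamma^2N)^{-3/2}$.
\end{itemize}
Hence $\EE h(\tilde\W)-\EE h(\W)=o(N)$, uniformly in $z$.

Let $\delta(\lambda)=\EE L(\W,\lambda\epsilon)-L^\circ(0,\one,\lambda\epsilon)$. Proposition \ref{prop:comp}, applied to $\A-\lambda\sum_\alpha\epsilon_\alpha\U_\alpha\U_\alpha^\herm$, gives $|\Im\delta|\le51K$ on $\CC^+$. Lemma \ref{le:known}(b), applied to $\delta+51Ki$, then gives $|\cT_{\pm i}\delta|\le CK$. Using both inequalities of Lemma \ref{le:maj}, we obtain, for $a=\pm i$,
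\begin{align*}
\EE\,\Re[aL(\tilde\W,0)]&\le\EE\,\cT_a\big[\lambda\mapsto L(\tilde\W,\lambda\epsilon)\big]
\le\cT_a\big[\lambda\mapsto L^\circ(0,\one,\lambda\epsilon)\big]+o(N)\\
&\le\Re[aL^\circ(0,\one,0)]+18K\gamma N+o(N).
\end{align*}
Let $z$ approach the real axis in \eqref{eq:link}, as in Appendix \ref{ap:1}. This gives $\|\EE\tilde F_N-F_N^\circ\|\le6K\gamma+o(1)$. Since $\gamma$ is arbitrary, the proof is complete.

\section{Useful Lemmas}
We first collect the known results used above.
\begin{lemma}\label{le:known}
\begin{enumerate}
\item[(a)] \cite{HRS} Let $\Im\A<0$, and let $\mathcal L$ be a linear map on matrices that preserves nonnegative definiteness. Then $\G^{-1}=\A-\mathcal L(\G)$ has exactly one solution with $\Im\G>0$.
\item[(b)] (Schwarz--Pick and Harnack) If $h$ is holomorphic on $\CC^+$ and $\Im h\ge0$, then $|h(2i)-h(i)|\le\Im h(i)$ and $\Im h(2i)\ge\frac12\Im h(i)$.
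\item[(c)] \cite[Section 2]{AOG}, \cite[Theorem 5.6]{BRA} A real polynomial is called real stable if it is zero, or has no root with all coordinates in $\CC^+$. This property is preserved by the operators $1-s\partial_y\partial_{y'}$ with $s\ge0$, and by fixing a variable at a real value. If $a_0+a_1y+a_2y'+a_3yy'$ is real stable, then $a_1a_2\ge a_0a_3$.
\item[(d)] \cite{CW} If $Q\ge0$ is a nonzero polynomial of degree at most two in Gaussian variables, then $\Pr(Q\le t\,\EE Q)\le C\sqrt t$ for all $t>0$.
\item[(e)] (Rank inequality, see \cite{CDS}) The eigenvalue distribution functions of two Hermitian $N\times N$ matrices whose difference has rank $r$ are within $r/N$ of each other.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:maj}
Let $\ell$ be holomorphic on $\CC^+$ and continuous on its closure. Suppose that $h=-\ell'$ is bounded and that $\Im h\ge0$. Then $\cT_a\ell\ge\Re[a\ell(0)]$ for $a\in\{1,i,-i\}$. For $a=\pm i$, we also have $\cT_a\ell\le\Re[a\ell(0)]+9\,\Im h(i)$.
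\end{lemma}
\begin{IEEEproof}
For $a=1$, use $\frac d{dy}\Re\ell(iy)=\Im h(iy)\ge0$. For $a=\pm i$, write the Nevanlinna representation
\[
h(\lambda)=c+\int\Big(\frac1{t-\lambda}-\frac t{1+t^2}\Big)d\nu(t),
\]
where $c$ is real and $\nu\ge0$ has a bounded density. Integrating along the imaginary axis gives
\[
\cT_a\ell-\Re[a\ell(0)]=\int(\chi_1\pm\chi_2)\,d\nu,\qquad
\chi_1=\frac32\log\frac{t^2+4}{t^2+1},\quad\chi_2=2\arctan\frac1t-\arctan\frac2t.
\]
The function $\chi_2$ is odd, and nonnegative for $t>0$. On $(0,\infty)$, the difference $\chi_1-\chi_2$ starts from $3\log2-\pi/2>0$, has derivative $(6-9t)/((1+t^2)(4+t^2))$, and tends to zero. It is therefore nonnegative. Thus $|\chi_2|\le\chi_1\le\frac92(1+t^2)^{-1}$. Finally, $\Im h(i)=\int(1+t^2)^{-1}d\nu$.
\end{IEEEproof}

\begin{lemma}\label{le:gin}
Let $P(\W)=\det(\D+\U\W\V)$, where $\D,\U,\V$ are deterministic and $\W$ is a standard matrix. Then
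\[
\exp\EE\log|P(\W)|^2\ge\tfrac12\,\EE|P(\W/\sqrt2)|^2.
\]
\end{lemma}
\begin{IEEEproof}
The left side is upper semicontinuous in $\D$ and the right side is continuous, so we may assume that $\D$ is invertible. By homogeneity, the singular value decomposition of $\V\D^{-1}\U$ and unitary invariance, we may then assume that $P(\W)=\det(\I+\W\Sigma)$, with $\W$ square and $\Sigma>0$ diagonal.

For square $\Z$, the function $l(\Z,y)=\log\det(y\I+\Z\Z^\herm)$ satisfies $\Delta l=y(\partial_yl)^2$. Fix $q,\gamma>0$, and put $\epsilon_t=\sqrt q(1-t)+\gamma$. Then
\[
\frac d{dt}\Big[\EE\,l(\Sigma^{-1}+\sqrt t\,\W,\epsilon_t^2)-q(1-t)\Big]=\EE\big(\epsilon_t\partial_yl-\sqrt q\big)^2\ge0.
\]
Integrating over $[0,1]$ and letting $\gamma\downarrow0$ gives $\exp\EE\log|P(\W)|^2\ge e^{-q}\det(\I+q\Sigma^2)$. Now average over $q$ with density $e^{-q}$. With $E_j$ the elementary symmetric functions of the eigenvalues of $\Sigma^2$, we obtain
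\[
\exp\EE\log|P(\W)|^2\ge\sum_j2^{-j-1}j!\,E_j=\tfrac12\EE|P(\W/\sqrt2)|^2.
\]
The last equality holds because distinct principal minors of $\W$ are orthogonal, and a minor of order $j$ has second moment $j!$.
\end{IEEEproof}

\end{document}
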